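\documentclass[preprint,pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Bounded symmetry breaking breathers of the\\ Alice-Bob modified Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Darboux transformation of the Alice-Bob modified Korteweg-de Vries (AB-mKdV) equation produces many solutions that break the shifted parity and delayed time reversal symmetry. The bounded localized examples found so far, however, also solve a local mKdV equation. For every $N$ we give a necessary and sufficient condition for the $N$-fold solution from the zero seed to be bounded. It implies that a bounded localized solution is local unless at least four eigenvalues share one velocity and obey a frequency relation. We then prove that this exceptional case occurs: bounded, exponentially localized solutions that solve no local mKdV equation exist if and only if $N\ge2$. The simplest is a breather with a $3:1$ resonance and with different decay rates on its two sides. Real solutions of this kind exist for every $N\ge6$. We also determine all real spectra that carry bounded solutions, and obtain bounded solutions with up to $2N-1$ kinks.
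\end{abstract}

\maketitle

\section{Introduction}

The nonlocal nonlinear Schr\"odinger equation of Ablowitz and Musslimani \cite{AM13} showed that an integrable equation can couple the values of a field at two distant points. Many nonlocal reductions of the AKNS hierarchy followed \cite{AM17}. Lou \cite{Lou} formulated such two-place models as Alice-Bob (AB) systems, in which the fields $A$ and $B$ are related by a shifted parity $\hat P_s$ and a delayed time reversal $\hat T_d$. The $\hat P_s\hat T_d$ invariant solutions of an AB system solve the corresponding local equation. New structures must therefore be sought among the symmetry breaking solutions.

For the reverse space-time mKdV equation, Ji and Zhu obtained solitons, kinks and breathers by the Darboux transformation \cite{JZ1} and by inverse scattering \cite{JZ2}. Li, Lou and Jia \cite{LLJ} constructed the $N$-fold Darboux transformation of the AB-mKdV equation and studied its solutions for $N=1,2$. Formulas for arbitrary $N$ are now available in double Wronskian form \cite{CDLZ,LWZ} and from the Riemann-Hilbert method \cite{ZTY}. Bilinear solutions \cite{GP} and solutions on nonzero backgrounds \cite{ZY,Ry} are also known.

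These formulas do not tell which solutions are bounded. Repeated collapse is a generic feature of nonlocal solitons \cite{Yang}. The regular asymmetric solitons of \cite{JZ2} have exponentially growing or decaying amplitudes, and the real breathers of \cite{JZ2} are singular unless their eigenvalues are paired as in the local equation. The bounded localized solutions in Figs.~1 and 6 of \cite{LLJ} solve the local complex mKdV equation. The same is true of every bounded localized example on the zero background that we know of. This raises the question whether the AB-mKdV equation has any bounded localized structure of its own.

In this paper we answer the question for every order of the Darboux transformation. Section II states the main result. Section III gives a boundedness criterion and the restrictions that it places on the spectrum. Section IV constructs the new breathers and multi-kinks.

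\section{The AB-mKdV system and its local solutions}

We consider
\begin{equation}
A_t+A_{xxx}+6ABA_x=0,\qquad B=\hat P_s\hat T_dA=A(-x+x_0,-t+t_0),\label{AB}
\end{equation}
with $A$ complex in general. The substitution $A\to iA$ gives the equation with $B=-\hat P_s\hat T_dA$. After moving the origin to $(x_0/2,t_0/2)$ we may take $x_0=t_0=0$. Equation \eqref{AB} is a reduction of the third order AKNS system
\begin{equation}
A_t+A_{xxx}+6ABA_x=0,\qquad B_t+B_{xxx}+6ABB_x=0.\label{AKNS}
\end{equation}

We call a solution \emph{local} if $B=cA$ or $B=c\bar A$ for a constant $c$. These are the cases in which \eqref{AB} becomes an ordinary mKdV or complex mKdV equation, and they include all invariant solutions. A solution is \emph{bounded} if it is bounded on the whole $(x,t)$ plane, and \emph{localized} if $A(x,0)\to0$ as $x\to\pm\infty$. Its decay rates are
\[
\alpha_\pm=-\limsup_{x\to\pm\infty}|x|^{-1}\ln|A(x,0)|.
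\]
A nonzero local solution has $|A(-x,0)|=|c||A(x,0)|$, so $\alpha_+=\alpha_-$. A solution with $\alpha_+\ne\alpha_-$ is therefore not local, and no translation or change of phase makes it invariant.

\begin{theorem}\label{main}
The $N$-fold Darboux transformation of the zero seed, with distinct eigenvalues, yields a bounded localized solution of \eqref{AB} that is not local if and only if $N\ge2$. For every $N\ge2$ the solution can be chosen with $\alpha_+\ne\alpha_-$. For every $N\ge6$ it can in addition be chosen real.
\end{theorem}

The case $N=1$ follows from Theorem \ref{rigid}(iii). Existence is proved in Secs.~IV A--C.

\section{Darboux transformation of the AB-mKdV system}

\subsection{The $N$-fold transformation}

Choose distinct complex eigenvalues $k_1,\dots,k_{2N}$ and signs $\gamma_j=\pm1$, and put
\[
z_j=\gamma_je^{k_jx-k_j^3t},\qquad \psi_j=(1+|z_j|^2)^{-1/2}(z_j,1)^T.
\]
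The spectral parameter of \cite{LLJ} is $\lambda=ik/2$, and $\gamma_j^2=1$ is the constraint imposed by the nonlocal reduction \cite{LLJ,ZTY}.

Consider row vectors $r(k)$ whose two entries are polynomials of degree less than $N$. Let $D=D(k;\psi)$ be the determinant, in the monomial basis, of the linear map
\[
r\mapsto\big(r(k_j)\psi_j\big)_{j=1}^{2N}.
\]
Where $D\ne0$ there is a unique matrix polynomial
\[
T(k)=k^NI+T_1k^{N-1}+\dots+T_N\quad\text{with}\quad T(k_j)\psi_j=0,\quad j=1,\dots,2N.
\]
Its determinant is $P(k)=\prod_j(k-k_j)$. This is the product of the $N$ elementary Darboux matrices of \cite{LLJ}. The Darboux theorem for the AKNS system \cite{NM,MS} states that $A=-(T_1)_{12}$ and $B=-(T_1)_{21}$ solve \eqref{AKNS}, and that
\begin{equation}
T_x=\frac k2[\sigma_3,T]+\begin{pmatrix}0&A\\-B&0\end{pmatrix}T,\qquad\sigma_3=\mathrm{diag}(1,-1).\label{Tx}
\end{equation}

For $I\subset\{1,\dots,2N\}$ let
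\[
z_I=\prod_{i\in I}z_i,\qquad c_I=\prod_{i\in I,\ l\notin I}\frac1{k_i-k_l},\qquad\tau_m=\sum_{|I|=m}c_Iz_I.
\]
Cramer's rule and the Laplace expansion into Vandermonde minors give the known double Wronskian solution \cite{CDLZ,LWZ} in the form
\begin{equation}
A=(-1)^N\frac{\tau_{N+1}}{\tau_N},\qquad B=(-1)^{N-1}\frac{\tau_{N-1}}{\tau_N},\qquad
|D|=\frac{|\tau_N|\prod_{i<l}|k_i-k_l|}{\prod_j(1+|z_j|^2)^{1/2}}.\label{sol}
\end{equation}
They also give $(T_1)_{11}=-(\ln\tau_N)_x$, so \eqref{Tx} implies $AB=(\ln\tau_N)_{xx}$. The reflection $(x,t)\to(-x,-t)$ replaces $z_j$ by $1/z_j$, and hence $\tau_m$ by $(-1)^m\tau_{2N-m}/\prod_jz_j$. Thus $B=A(-x,-t)$, and $A$ solves \eqref{AB}.

Two symmetries follow from the uniqueness of $T$.
\begin{enumerate}
\item[(S1)] If the data $(k_j,\gamma_j)$ are invariant under $(k,\gamma)\to(\bar k,\gamma)$, then $T(k)=\overline{T(\bar k)}$ and $A$ is real.
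\item[(S2)] If they are invariant under $(k,\gamma)\to(-\bar k,-\gamma)$, then $T(k)=(-1)^N\Sigma\,\overline{T(-\bar k)}\,\Sigma^{-1}$ with $\Sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Hence $B=\bar A$ and the solution is local.
\end{enumerate}

The next lemma holds for arbitrary vectors $\psi_j$.

\begin{lemma}\label{det}
(a) If $k_j=k_*+\delta\kappa_j$ and $G$ is a $2\times2$ matrix, then
\[
D(k;G\psi)=\delta^{N(N-1)}(\det G)^ND(\kappa;\psi).
\]
(b) If $N+1$ of the $\psi_j$ are parallel, then $D=0$.

(c) Let a second set of $2\tilde N$ data $(\tilde k_l,\tilde\psi_l)$ have determinant $\tilde D\neq0$ and Darboux matrix $\tilde T$. Then the determinant of the union of the two sets is $\pm\tilde D\,D\big(k;\tilde T(k_j)\psi_j\big)$.
\end{lemma}

\begin{proof}
The two factors in (a) are the determinants of the maps $r(k)\mapsto r(k_*+\delta\kappa)$ and $r\mapsto rG$. For (b), use (a) to make the parallel vectors multiples of $(1,0)^T$. Then $N+1$ rows are supported in $N$ columns.

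For (c), write a row of degree less than $N+\tilde N$ as $u\tilde T+w$, with $\deg u<N$ and $\deg w<\tilde N$. Since $\tilde T$ is monic, this change of basis has determinant $\pm1$. Since $\tilde T(\tilde k_l)\tilde\psi_l=0$, it makes the matrix block triangular.
\end{proof}

\subsection{A criterion for boundedness}

\begin{theorem}\label{crit}
The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is bounded on the set where $\tau_N\neq0$.
\item[(b)] $\tau_N$ has no real zero, and all coefficients of $T$ are bounded on $\mathbb R^2$.
\item[(c)] $\inf_{\mathbb R^2}|D|>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Cramer's rule gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is clear.

Assume (a). Then $B$ is bounded too. For fixed $t$, $\tau_N$ is a sum of exponentials in $x$, and it does not vanish identically. Indeed, order the $k_j$ by a generic real linear functional; the exponent formed from the $N$ largest occurs only once. A real zero of $\tau_N$ would give a double pole of $AB=(\ln\tau_N)_{xx}$, so there is none.

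Let $\ell_1,\ell_2\ge1$ be the norms of the coefficient vectors of the two columns of $T$. Suppose that $\ell_1\ell_2\to\infty$ along a sequence $(x_n,t_n)$. Divide the columns of $T(x_n+x,t_n)$ by $\ell_1(x_n,t_n)$ and $\ell_2(x_n,t_n)$. By \eqref{Tx}, the coefficients of each column obey a linear differential system with uniformly bounded coefficients. They are therefore uniformly bounded and Lipschitz on $|x|\le1$. Pass to a subsequence along which they converge uniformly, while the translates of $A$ and $B$ converge weak-$*$ in $L^\infty$. The limit $T^\infty$ has nonzero columns and solves \eqref{Tx} with bounded potentials $A^\infty,B^\infty$. Moreover
\[
\det T^\infty=\lim P/(\ell_1\ell_2)=0.
\]

The first column $(f,g)^T$ of $T^\infty$ satisfies
\[
f_x=A^\infty g,\qquad g_x=-kg-B^\infty f.
\]
Let $d$ be the highest power of $k$ that occurs in $f$ or $g$ on $|x|\le1$. The coefficient of $k^{d+1}$ in the second equation shows that $\deg g<d$. The first equation then shows that the coefficient of $k^d$ in $f$ is a nonzero constant. In the same way, the diagonal entry of the second column has a nonzero constant leading coefficient, and its degree exceeds that of the other entry. Hence $\det T^\infty\ne0$. This contradiction proves (b).

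Finally assume (b), and suppose that $D\to0$ along a sequence of points. Along a subsequence, $T$ and the unit vectors $\psi_j$ converge. The limits satisfy $\det T=P$, $T(k_j)\psi_j=0$ and $D=0$. So there is a row $r\ne0$ of degree less than $N$ with $r(k_j)\psi_j=0$ for all $j$. The zeros of $P$ are simple, so the columns of $\adj T(k_j)$ are multiples of $\psi_j$. Thus $r\adj T$ has degree less than $2N$ and vanishes at $2N$ points. It follows that $r\adj T=0$ and $r=0$, a contradiction.
\end{proof}

Apply Lemma \ref{det}(b) at the far end of a ray through the origin. Theorem \ref{crit} then shows that a bounded solution has the property
\begin{equation}
\#\{j:|z_j|>1\}\le N,\qquad\#\{j:|z_j|<1\}\le N\qquad\text{at every }(x,t).\label{count}
\end{equation}

\subsection{Restrictions on the spectrum}

For $k_j=p_j+iq_j$ with $p_j\ne0$, define the velocity and the frequency by
\[
v_j=p_j^2-3q_j^2,\qquad\omega_j=8q_j^3+2v_jq_j.
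\]
Then $k_j^3-v_jk_j=i\omega_j$, and
\begin{equation}
z_j=\gamma_je^{k_j(x-v_jt)-i\omega_jt}.\label{zX}
\end{equation}
The roots of the cubic $k^3-vk=i\omega$ are symmetric under $k\to-\bar k$. Hence two distinct eigenvalues have the same velocity and frequency exactly when they form a \emph{pair} $\{k,-\bar k\}$.

A \emph{cluster} $C$ is the set of all indices with a given velocity. We write $C_\pm=\{j\in C:\pm p_j>0\}$.

\begin{theorem}\label{rigid}
Let $A$ be bounded.

(i) $A$ is localized if and only if all $p_j\neq0$. In that case
\begin{equation}
|A|\le\mathrm{const}\cdot\max_je^{-|p_j||x-v_jt|},\qquad\alpha_+=\min_{p_j<0}|p_j|,\qquad\alpha_-=\min_{p_j>0}p_j.\label{rates}
\end{equation}

Suppose from now on that $A$ is also localized.

(ii) Every cluster satisfies
\begin{equation}
|C_+|=|C_-|,\qquad\sum_{j\in C_+}\omega_j=\sum_{j\in C_-}\omega_j.\label{sum}
\end{equation}
If a cluster contains an unpaired eigenvalue, it contains at least two in each half-plane.

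(iii) If no cluster has more than two elements, then $B=\bar A$. In particular this holds for $N=1$.

(iv) If $N=2$ and $B\neq\bar A$, there is a single cluster. Its frequencies are $\Omega\pm\mu$ on $C_+$ and $\Omega\pm\nu$ on $C_-$, where $\mu,\nu>0$ and $\mu/\nu$ is a rational number different from $1$.
\end{theorem}

\begin{proof}
(i) Suppose that $A$ is localized. A subsequence of the translates $T(x+n,0)$ converges to a solution of \eqref{Tx} with $A=B=0$. Being polynomial in $k$, this limit is diagonal. If $p_j=0$, both components of $\psi_j(x,0)$ have modulus $2^{-1/2}$. Both diagonal entries of the limit then vanish at $k_j$, which is impossible because $P$ has simple zeros.

Conversely, let all $p_j\neq0$. By \eqref{count}, every set of $N+1$ indices contains a $j$ with $|z_j|\le1$. Theorem \ref{crit}(c) and \eqref{sol} now give the bound in \eqref{rates}.

Also by \eqref{count}, the set $K=\{j:p_j>0\}$ has $N$ elements. Let $\alpha=\min_{j\notin K}|p_j|$. For $t=0$ and $x\to+\infty$,
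\[
\frac{\tau_N}{z_K}\to c_K,\qquad\frac{\tau_{N+1}}{z_K}=\sum_{j\notin K}c_{K\cup\{j\}}z_j+O(e^{-2\alpha x}).
\]
The slowest terms in the sum equal $e^{-\alpha x}$ times a nonzero trigonometric sum, so $\alpha_+=\alpha$. The case $x\to-\infty$ is the same with the half-planes exchanged.

(ii) On the ray $x=vt$, $t>0$, we have $|z_j|>1$ exactly when $p_j(v-v_j)>0$. If $v$ differs from all $v_j$, there are exactly $N$ such indices by \eqref{count}. When $v$ crosses the velocity of $C$, this number changes by $|C_+|-|C_-|$. Hence $|C_+|=|C_-|=:m$.

Now let $v$ be the velocity of $C$, and put $X=x-vt$. The set $J=\{j:p_j(v-v_j)>0\}$ has $N-m$ elements. On a strip $|X|\le L$, as $t\to+\infty$,
\begin{equation}
\frac{\tau_N}{z_J}=\sum_{I\subset C,\ |I|=m}c_{J\cup I}\,z_I+o(1).\label{strip}
\end{equation}
The left side has a bounded $X$ derivative there. By Theorem \ref{crit} it is also bounded away from zero.

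Choose $L$ so large that the term $I=C_\pm$ dominates the right side on $X=\pm L$. Follow the argument of $\tau_N/z_J$ around the rectangle $|X|\le L$, $t_1\le t\le t_2$, with $t_1$ large and fixed. The sides $t=t_1$ and $t=t_2$ contribute $O(1)$. By \eqref{zX}, the other two sides contribute
\[
\pm(t_2-t_1)\Big(\sum_{C_+}\omega_j-\sum_{C_-}\omega_j\Big)+O(1).
\]
The total is zero, since $\tau_N$ has no zeros. Letting $t_2\to\infty$ proves \eqref{sum}.

Remove all pairs from \eqref{sum}. If just one eigenvalue remained on each side, the two would have equal frequencies and would form a pair. This proves the last assertion of (ii).

(iii) By (ii), each cluster is a pair $\{j,j'\}$ with $k_{j'}=-\bar k_j$. The indices outside $J\cup C$ are the partners of those in $J$. Therefore
\[
\frac{c_{J\cup\{j\}}}{c_{J\cup\{j'\}}}=-\prod_{i\in J}\frac{|k_i-k_j|^2}{|k_i+\bar k_j|^2}<0,\qquad\frac{z_j}{z_{j'}}=\gamma_j\gamma_{j'}e^{2p_jX}.
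\]
If $\gamma_j=\gamma_{j'}$, the sum in \eqref{strip} vanishes at a fixed $X$ for all $t$. This contradicts the lower bound. Hence $\gamma_{j'}=-\gamma_j$ for every pair, and (S2) applies.

(iv) By (ii) and (iii) there is one cluster, with frequencies of the stated form for some $\mu,\nu>0$. Number the eigenvalues so that on $X=0$
\[
(z_1,z_2,z_3,z_4)=e^{-i\Omega t}\big(\gamma_1e^{-i\mu t},\gamma_2e^{i\mu t},\gamma_3e^{-i\nu t},\gamma_4e^{i\nu t}\big).
\]
Lemma \ref{det}(b) at $t=0$ shows that two signs are $+1$ and two are $-1$. Thus $\gamma_1\gamma_2=\gamma_3\gamma_4=\zeta^2$ for some $\zeta$ with $|\zeta|=1$.

If $\mu/\nu$ is irrational, Kronecker's theorem gives times at which all four numbers $e^{i\Omega t}z_j$ are arbitrarily close to $\zeta$. Then $\inf|D|=0$, which is excluded. If $\mu=\nu$ and $\gamma_1=\gamma_3$, all four coincide at some time, which is also excluded. If $\mu=\nu$ and $\gamma_1=-\gamma_3$, then (S2) gives $B=\bar A$.
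\end{proof}

\section{Symmetry breaking solutions of the AB-mKdV system}

Theorem \ref{rigid} leaves only resonant clusters as a source of new localized structures. We construct them with velocity $v=-3$, so that $X=x+3t$. The eigenvalues with this velocity are
\begin{equation}
k=\pm\sqrt3\sinh\theta+i\varsigma\cosh\theta,\qquad\omega=2\varsigma\cosh3\theta,\qquad\theta>0,\quad\varsigma=\pm1.\label{hyp}
\end{equation}

\subsection{Breathers from the two-fold transformation}

For $\epsilon>0$ define $\theta_1,\theta_2>0$ by
\[
\cosh3\theta_1=2\cosh3\epsilon+\cosh6\epsilon,\qquad\cosh3\theta_2=\cosh3\epsilon+2\cosh6\epsilon.
\]
Take $\gamma=(1,-1,1,-1)$ and
\begin{equation}
\begin{aligned}
k_1&=\sqrt3\sinh\theta_1+i\cosh\theta_1,&k_2&=\sqrt3\sinh\theta_2-i\cosh\theta_2,\\
k_3&=-\sqrt3\sinh\epsilon+i\cosh\epsilon,&k_4&=-\sqrt3\sinh2\epsilon-i\cosh2\epsilon.
\end{aligned}\label{data}
\end{equation}
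The frequencies are $\omega_{1,2}=\Omega\pm3\nu$ and $\omega_{3,4}=\Omega\pm\nu$, where
\[
\Omega=\cosh3\epsilon-\cosh6\epsilon,\qquad\nu=\cosh3\epsilon+\cosh6\epsilon.
\]
All four eigenvalues are unpaired.

\begin{theorem}\label{breather}
For all sufficiently small $\epsilon>0$, the solution with data \eqref{data} is bounded and localized. It satisfies
\[
A(x-3\pi/\nu,\,t+\pi/\nu)=-e^{-i\pi\Omega/\nu}A(x,t),\qquad\alpha_+=\sqrt3\sinh\epsilon\ \ne\ \alpha_-=\sqrt3\sinh\theta_1.
\]
\end{theorem}

Introduce
\[
a=\frac{k_1+k_2-k_3-k_4}2,\qquad b=\frac{k_1-k_2}{2i},\qquad\beta=\frac{k_3-k_4}{2i},\qquad s=-\nu t.
\]
With $k_{ij}=k_i-k_j$, the function $\tau_2$ is a nonzero constant times
\[
k_{12}k_{34}(z_1z_2+z_3z_4)-k_{13}k_{24}(z_1z_3+z_2z_4)+k_{14}k_{23}(z_1z_4+z_2z_3).
\]
Up to a nowhere vanishing factor this equals
\begin{equation}
F(X,s;a,b,\beta)=Q\cos V+R\cos W-4b\beta\cosh aX,\label{F}
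\end{equation}
where
\[
Q=a^2+(b-\beta)^2,\quad R=a^2+(b+\beta)^2,\quad V=(b+\beta)X+4s,\quad W=(b-\beta)X+2s.
\]

At $\epsilon=0$ we have $(a,b,\beta)=(a_0,b_0,1)$, where $b_0$ is the real root of $4b^3-3b=3$ and $a_0=\sqrt{3(b_0^2-1)}$. There $F$ is real and changes sign. The solution is then a limiting member of the singular real breather family of \cite{JZ2}. For $\epsilon>0$, however, $\beta$ leaves the real axis. The next lemma shows that this removes all the zeros of $F$ at once.

\begin{lemma}\label{key}
At $(a,b,\beta)=(a_0,b_0,1)$, every real zero $(X,s)$ of $F$ satisfies $F_\beta<0$.
\end{lemma}

\begin{proof}
We drop the subscript $0$. We have $1.17<b<1.18$ and $a^2>1.1$, and
\[
Q=2(2b+1)(b-1),\qquad R=2(2b-1)(b+1)=Q+4b.
\]
Consequently
\[
\frac Q{4b}<0.26,\qquad R>4Q,\qquad\Lambda:=\frac{4ab}{4b^2-1}>1.
\]
Note also that $V=2W+(3-b)X$.

Put $E=\cosh aX-\cos W\geq0$. The equation $F=0$ reads
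\begin{equation}
E=\frac Q{4b}(\cos V+\cos W).\label{E}
\end{equation}
If $E=0$, then $X=0$ and $\cos V=\cos W=1$, contrary to \eqref{E}. So $E>0$ and $\cos V+\cos W>0$.

From $a^2X^2/2\le E<0.52$ we get $|X|<1$. From $1-\cos W\le E<0.26(1+\cos W)$ we get $\cos W>1/2$. Both $F$ and $F_\beta$ are $\pi$-periodic in $s$ and even under $(X,s)\to(-X,-s)$. We may therefore assume that
\[
0\le X<1,\qquad|W|<\pi/3,\qquad0\le V-2W<2.
\]

Differentiating \eqref{F} and using $F=0$ and \eqref{E}, we find
\begin{align}
F_\beta&=F-4(b^2-1)(\cos V+\cos W)+X(R\sin W-Q\sin V)\nonumber\\
&=-\Lambda\frac{RE}a+X(R\sin W-Q\sin V).\label{Fb}
\end{align}
Moreover
\[
E\ge\tfrac12(a^2X^2+\sin^2W)\ge aX|\sin W|.
\]
If $\sin V\ge0$, then \eqref{Fb} gives $F_\beta\le(1-\Lambda)RE/a<0$.

It remains to treat $\sin V<0$. Suppose first that $W\geq0$. Then $0\le V-W<\pi$ and $0\le V+W<3\pi$. Since
\[
2\cos\tfrac{V+W}2\cos\tfrac{V-W}2=\cos V+\cos W>0,
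\]
we get $V+W<\pi$. Thus $0\le V<\pi$, contrary to $\sin V<0$.

Hence $W<0$. Now $2W\le V<2$, so $\sin V<0$ forces $2W\le V<0$. It follows that
\[
|\sin V|\le2|W|\le\pi|\sin W|.
\]
As $R>\pi Q$, the last term of \eqref{Fb} is nonpositive, and again $F_\beta<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{breather}]
From \eqref{data},
\[
a=a_0+\tfrac{3\sqrt3}2\epsilon+O(\epsilon^2),\qquad b=b_0+O(\epsilon^2),\qquad\beta=1-\tfrac{\sqrt3}2i\epsilon+O(\epsilon^2).
\]
The functions $\cos V$ and $\cos W$ are $O(e^{c\epsilon|X|})$ for a constant $c$, while $|\cosh aX|\ge\sinh|X|$ for small $\epsilon$. So there is an $L$, independent of $\epsilon$, such that $F\ne0$ for $|X|\ge L$.

Let $F^0$ and $F^0_\beta$ denote the values at $\epsilon=0$. The function $F$ and its parameter derivatives are real for real parameters. Hence, uniformly on $|X|\le L$, $0\le s\le\pi$,
\[
\mathrm{Re}\,F=F^0+O(\epsilon),\qquad\epsilon^{-1}\,\mathrm{Im}\,F=-\tfrac{\sqrt3}2F^0_\beta+O(\epsilon).
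\]
By Lemma \ref{key}, $F^0$ and $F^0_\beta$ have no common zero on this compact set. Therefore $F$ has no real zero when $\epsilon>0$ is small.

Fix such an $\epsilon$. Then $|D|$ is positive and periodic in $s$, and it tends uniformly to $|k_{12}k_{34}|>0$ as $X\to\pm\infty$. Theorem \ref{crit} shows that $A$ is bounded, and Theorem \ref{rigid}(i) gives the localization and the decay rates.

The shift $t\to t+\pi/\nu$ at fixed $X$ multiplies every $z_j$ by $-e^{-i\pi\Omega/\nu}$. Since $A$ is homogeneous of degree one in the $z_j$, the periodicity relation follows.
\end{proof}

As $\epsilon\to0$ we have $\alpha_+\to0$ and $\alpha_-\to a_0>1$. The ratio of the two decay rates can thus be made arbitrarily large.

\subsection{Multi-breathers of every order}

Take two sets of data as in Lemma \ref{det}(c), with $k_j=k_*+\delta\kappa_j$ and bounded $\kappa_j$. Suppose that
\[
\tilde T(k_j)=G\,(I+O(\delta))
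\]
uniformly in $(x,t)$, with an invertible matrix $G$ that does not depend on $j$. By Lemma \ref{det}(a) and (c), the determinant of the union satisfies
\begin{equation}
|D_{\rm union}|=\delta^{N(N-1)}\,|\tilde D|\,|\det G|^N\,\big|D(\kappa;\psi)+O(\delta)\big|.\label{glue}
\end{equation}

\begin{lemma}\label{scale}
Let $(\kappa_j,\gamma_j)$ and $(\tilde k_l,\tilde\gamma_l)$ both give bounded localized solutions. For small $\delta>0$, so does the union of $(\delta\kappa_j,\gamma_j)$ and $(\tilde k_l,\tilde\gamma_l)$. Its decay rates are $\delta$ times those of the first solution.
\end{lemma}

\begin{proof}
Take $k_*=0$ and $G=\tilde T(0)$. By Theorem \ref{crit}, $\tilde T$ has bounded coefficients. Since $\det G=\prod_l\tilde k_l$ is a nonzero constant, $G^{-1}$ is bounded as well. So \eqref{glue} applies.

The vectors $\psi_j$ of the scaled data are those of the original data at the point $(\delta x,\delta^3t)$. Hence $|D(\kappa;\psi)|$ has a positive lower bound independent of $\delta$. The same is true of $|\tilde D|$. Theorems \ref{crit} and \ref{rigid}(i) complete the proof.
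\end{proof}

The data $k=(1,-1)$, $\gamma=(1,-1)$ give the soliton $A=\mathrm{sech}(x-t)$. Let $N\geq2$ and $1\le r\le N/2$. Using Lemma \ref{scale} repeatedly, combine $N-2r$ such solitons and $r$ copies of \eqref{data}, adding a copy of \eqref{data} last. The result is a bounded localized solution of order $N$ with $r$ resonant clusters and $\alpha_+\ne\alpha_-$. This proves Theorem \ref{main}, except for the statement about real solutions.

\subsection{Real breathers}

By (S1), we obtain a real solution if we join a cluster to its complex conjugate. Formula \eqref{glue} controls the union when the whole cluster lies close to $k=i$. We find such a cluster with six eigenvalues. Put
\[
n=(-1,0,2,-3,0,4),\qquad\gamma=(1,-1,1,-1,1,-1),
\]
and let $\kappa_j=\sqrt{1+\eta n_j}$ for $j\le3$ and $\kappa_j=-\sqrt{1+\eta n_j}$ for $j\ge4$. Note that $n_1+n_2+n_3=n_4+n_5+n_6=1$, as \eqref{sum} requires.

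\begin{lemma}\label{six}
For small $\eta>0$, the function $\tau_3$ formed from the nodes $\kappa_j$ and the values $z_j=\gamma_je^{\kappa_jY+in_js}$ has no real zero $(Y,s)$.
\end{lemma}

\begin{proof}
Let $|Y|\ge\eta^{-1/2}$. One of the terms $I=\{1,2,3\}$ and $I=\{4,5,6\}$ then dominates, since every other term is $O(\eta^{-4}e^{-|Y|})$ times it. So $\tau_3\neq0$ there.

Now let $|Y|\le\eta^{-1/2}$. Let $\pi_j$ be the product of $n_j-n_l$ over the other two indices $l$ in the same triple, so that
\[
(\pi_1,\dots,\pi_6)=(3,-2,6,21,-12,28).
\]
Within a triple, $\kappa_j-\kappa_l=\pm\frac\eta2(n_j-n_l)(1+O(\eta))$, with the upper sign for the first triple. Between the triples, $\kappa_j-\kappa_l=\pm2+O(\eta)$. Hence, each up to a factor $1+O(\eta^{1/2})$, the twenty terms of $e^{-is}\tau_3$ are
\[
-2^{-9}e^{\pm3Y}\qquad\text{and}\qquad\frac{\gamma_j\gamma_l}{2\eta^4\pi_j\pi_l}\,e^{\pm(Y+i(n_l-n_j)s)},\quad j\le3<l.
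\]
Summing them gives
\begin{equation}
-\mathrm{Re}\,(e^{-is}\tau_3)=\frac{\cosh3Y}{256}+\frac{\mathrm{Re}\,h(s)\,\cosh Y}{504\,\eta^4}+O(\eta^{1/2})\Big(\cosh3Y+\frac{\cosh Y}{\eta^4}\Big),\label{tau3}
\end{equation}
where
\[
h(s)=(3+2e^{-is}+e^{2is})(7+4e^{3is}+3e^{-4is}).
\]

Put $y=2\cos s$, so that $y+2\ge0$. Then
\begin{align*}
2\,\mathrm{Re}\,h&=2(21+14\cos s+18\cos2s+12\cos3s+9\cos4s+10\cos5s)\\
&=24+28y-18y^2-38y^3+9y^4+10y^5\\
&=24+(y+2)\Big[10\big(y^2-\tfrac{11}{20}y-1\big)^2+\tfrac{39}{40}y^2+3y-10\Big]\\
&\ge24+(y+2)(3y-10)=3y^2-4y+4\ge\tfrac83.
\end{align*}
Thus \eqref{tau3} is positive for small $\eta$.
\end{proof}

Fix such an $\eta$. For small $\delta>0$, choose $k_1,\dots,k_6$ from \eqref{hyp} with $\varsigma=1$ and
\[
\omega_j=2+3\delta^2(1+\eta n_j),
\]
taking the first three in the right half-plane and the last three in the left one. Then $k_j=i+\delta\kappa_j^\delta$ with $\kappa_j^\delta=\kappa_j+O(\delta)$. By \eqref{zX},
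\[
z_j=e^{i\phi}\gamma_je^{\kappa^\delta_jY+in_js},\qquad Y=\delta X,\quad s=-3\delta^2\eta t,\quad\phi=X-(2+3\delta^2)t.
\]

The common factor $e^{i\phi}$ does not affect $|D(\kappa^\delta;\psi)|$. This quantity is jointly continuous in $\delta\ge0$ and in $(Y,s)$ on the compact set $[-\infty,\infty]\times\mathbb R/2\pi\mathbb Z$. For $\delta=0$ it is positive. For finite $Y$ this is Lemma \ref{six}, and at $Y=\pm\infty$ it is the modulus of a product of two Vandermonde determinants. Hence
\[
|D(\kappa^\delta;\psi)|\ge c>0
\]
for all $(x,t)$ and all small $\delta$, with $c$ independent of $\delta$.

The conjugate data $(\bar k_j,\gamma_j)$ obey the same bound. Their Darboux matrix is therefore $\tilde T(k)=\delta^3S((k+i)/\delta)$, where $S$ is a monic cubic whose coefficients are bounded uniformly in $x$, $t$ and $\delta$. It follows that
\[
\tilde T(k_j)=(2i)^3(I+O(\delta)).
\]
By \eqref{glue} and Theorem \ref{crit}, the twelve eigenvalues $k_j,\bar k_j$ give a bounded solution of order $6$ when $\delta$ is small.

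This solution is real by (S1) and localized by Theorem \ref{rigid}(i). Its decay rates are
\[
\alpha_+=|\mathrm{Re}\,k_4|<\mathrm{Re}\,k_1=\alpha_-,
\]
because $\omega_4<\omega_1$. It is periodic in $t$ at fixed $X$ whenever $(2+3\delta^2)/(\delta^2\eta)$ is rational.

For $N>6$, use Lemma \ref{scale} to combine $N-6$ real solitons, and add the present data last. The resulting data still satisfy (S1). This completes the proof of Theorem \ref{main}. \qed

\subsection{Multi-kinks}

A zero eigenvalue produces the kinks of \cite{JZ1,LLJ}. For real spectra, condition \eqref{count} turns out to be sufficient as well as necessary. The proof uses the positivity and dominant exponential arguments familiar from KP line solitons \cite{BK}.

\begin{theorem}\label{kinks}
Let $k_1>\dots>k_{2N}$ be real. Some choice of signs gives a bounded solution if and only if one of the following holds.
\begin{enumerate}
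\item[(a)] All eigenvalues are nonzero and occur in pairs $\pm k$.
\item[(b)] One eigenvalue is zero, and the nonzero unpaired eigenvalues alternate in sign when listed by increasing modulus.
\end{enumerate}
In both cases $\gamma_j=(-1)^j$ gives a bounded real solution. In case (b), the limit $\lim_{t\to+\infty}A(vt,t)$, for $v\ne k_j^2$, switches between zero and a nonzero value exactly when $v$ crosses the square of a nonzero unpaired eigenvalue.
\end{theorem}

\begin{proof}
Put
\[
\chi(v)=\sum_j\sgn\big(k_j(v-k_j^2)\big),\qquad v\ne k_j^2.
\]
The rays $x=vt$ with $v\neq k_j^2$ are dense in the plane, and failure of \eqref{count} is an open condition. So \eqref{count} is equivalent to $\chi\equiv0$ if there is no zero eigenvalue, and to $|\chi|\equiv1$ if there is one.

The function $\chi$ jumps by $2\sgn k_j$ at the square of each nonzero unpaired eigenvalue, and it has no other jumps. Also $\chi(-\infty)=-\chi(+\infty)$. Hence \eqref{count} is equivalent to (a) or (b). This proves necessity.

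The sign of $c_I$ is $(-1)^{\sum_{i\in I}i-|I|(|I|+1)/2}$. For $\gamma_j=(-1)^j$, all terms of each $\tau_m$ therefore have the same sign. Thus $|\tau_m|$ is comparable to $\max_{|I|=m}|z_I|$. Under \eqref{count} we have
\[
\max_{|I|=N}|z_I|=\prod_j\max(1,|z_j|),
\]
so Theorem \ref{crit}(c) holds.

Finally, $|A|$ is comparable to the $(N+1)$th largest of the $|z_j|$. In case (b), on the ray $x=vt$, this number equals $1$ when $\chi(v)=1$ and tends to zero when $\chi(v)=-1$. Each $\tau_m$ with $m=N,N+1$ has a single dominant term in the first case, so the limit exists and is nonzero.
\end{proof}

Thus a bounded solution of order $N$ can carry any odd number of kinks up to $2N-1$. For example, the two-fold transformation with $k=(3,1,0,-2)$ gives three kinks, with velocities $1$, $4$ and $9$. The bounded kink solutions of order two in \cite{LLJ} have one kink and one soliton.

\section{Summary and discussion}

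We have shown that an $N$-fold Darboux solution of the AB-mKdV equation from the zero seed is bounded exactly when its normalized determinant stays away from zero. A bounded localized solution must then satisfy the sum rule \eqref{sum} in every cluster, and it solves the local complex mKdV equation unless at least four eigenvalues share a velocity. This explains why the bounded localized examples in earlier work were local.

Resonant clusters give structures that the local equations do not have. They occur from $N=2$ on, which is the least possible order, and they can be combined with each other and with ordinary solitons. Real solutions of this kind exist for every $N\ge6$. For real spectra, Theorem \ref{kinks} lists all the spectra that carry bounded solutions.

Some questions remain open. Theorem \ref{rigid}(iv) requires a rational frequency ratio, but we have realized only $3:1$ and do not know which other ratios occur. We have not shown that $6$ is the least order for a real solution. Repeated eigenvalues and nonzero seeds have not been treated.

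\end{document}
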